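\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{conventions}{Conventions}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\two}{\tilde{2}}
\newcommand{\tmf}{\mathit{tmf}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}

\title{Root invariants of the image of $J$ at the prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an element of order $2^j$ in the image of $J$ in the $(2i-1)$--stem, where $4\mid i$. We show that its root invariant contains $\beta_{i/j}$, $\eta^2\beta_{i/j+2}$, $\eta\beta_{i/j+1}$ or $\beta_{i/j}$, according as $j\equiv 0,1,2$ or $3 \pmod 4$, once $i$ is divisible by an explicit power of $2$. The power $2^{14}$ suffices for $j\le 4$, and $2^{40}$ suffices for all $j$ at once. For every $i$ and $j$, the stem given by this formula is an upper bound for the stem of the root invariant, and exceeds it by at most $191$.
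\end{abstract}

\maketitle

\section{Introduction}

There are two parts to this paper. In the first we build explicit periodicity operators which act near a line of slope $1/6$ in the mod $2$ Adams spectral sequence. In the second we use them to calculate root invariants of the image of $J$ in the stems congruent to $7$ modulo $8$.

Let $P_m$ be the stunted real projective spectrum with one cell in each dimension $\ge m$. Let $\iota_m\in\pi_{-1}(P_m)$ be the class given by the standard map $S^{-1}\to\operatorname{holim}_m P_m$. For $\gamma\in\pi_*(S)$, write $\gamma[m]$ for its image on the bottom cell of $P_m$. If $\alpha\in\pi_t(S)$ is $2$--locally non-zero, Lin's theorem \cite{Lin} gives a largest $m$ with $\iota_m\alpha\ne0$. The \emph{root invariant} $R(\alpha)$ is the set of $\gamma$ with $\gamma[m]=\iota_m\alpha$. It lies in the stem $|R(\alpha)|=t-1-m$.

Throughout, $i$ is a positive multiple of $4$. The $2$--primary image of $J$ in $\pi_{2i-1}(S)$ is then cyclic of order $2^{\nu_2(i)+2}$. For $1\le j\le\nu_2(i)+2$, let $\bar\alpha_{i/j}$ be any element of order $2^j$ in this group. Let $\beta_{i/j}$ be the Adams--Novikov class associated to $v_2^i/(2v_1^j)$ (see Miller--Ravenel--Wilson \cite{MRW}). Define $k=k(j)$ by the following table.

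\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$j \pmod 4$ & $k$ & $\eta^k\bar\beta_{i/j+k}$ & stem \\
\hline
$0$ & $0$ & $\bar\beta_{i/j}$ & $6i-2j-2$\\
$1$ & $2$ & $\eta^2\bar\beta_{i/j+2}$ & $6i-2j-4$\\
$2$ & $1$ & $\eta\bar\beta_{i/j+1}$ & $6i-2j-3$\\
$3$ & $0$ & $\bar\beta_{i/j}$ & $6i-2j-2$\\
\hline
\end{tabular}
\end{center}

\begin{thm}\label{thm:main}
Suppose that $3\nu_2(i)\ge 2(j+k)+32$. Then $\beta_{i/j+k}$ is a permanent cycle, and it detects an element $\bar\beta_{i/j+k}$ for which
$$\eta^k\bar\beta_{i/j+k}\in R(\bar\alpha_{i/j}).$$
The hypothesis holds for $j\le4$ if $2^{14}\mid i$, and for every $j$ if $2^{40}\mid i$.
\end{thm}

In particular this gives the root invariant of every element of the $2$--primary image of $J$ of order at least $2^{42}$, and of each of its non-zero multiples. With no divisibility hypothesis we have the following.

\begin{thm}\label{thm:all}
For all $i\equiv0\pmod4$ and all $1\le j\le \nu_2(i)+2$,
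$$0\le (6i-2j-k-2)-|R(\bar\alpha_{i/j})|\le 191.$$
\end{thm}

Behrens \cite[Theorem~11.1]{Be07} computed the $2$--primary root invariants of the $v_1$--periodic elements through the $12$--stem. His values $\sigma^2,\eta_4,\eta\eta_4,\eta^2\eta_4$ for $\sigma,2\sigma,4\sigma,8\sigma$ are the case $i=4$ of our table. He also found $\beta_{i/j}$ in the second $BP$--filtered root invariant of $\alpha_{i/j}$. Zhang and Zhang \cite{ZZ} have extended his calculation to most elements through the $26$--stem, and their values for $i=8,12$ lie in the stems listed above. Quigley \cite{Q} computed $\tmf$--based approximations to $R(R(2^i))$ for all $i$. Infinite families of root invariants of $\alpha$--elements are known for $p\ge5$ (see Mahowald--Ravenel \cite{MR} and Sadofsky \cite{Sad}) and for $p=3$ (see Behrens \cite{Be06}). We know of no such family in the literature at $p=2$.

Behrens and Carlisle \cite{BC} relate the problem to equivariant periodic self maps, whose existence was recently proved by Burklund, Hausmann, Levy and Meier \cite{BHLM}. That theorem does not bound the period, and we do not use it. To reach a generator of the image of $J$ one must control the period as $j$ grows.

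We expect that the difference in Theorem~\ref{thm:all} is always zero, but we have not proved this. Nor do we determine the root invariants of the other $v_1$--periodic families. For them we obtain only the lower bound of Proposition~\ref{prop:lower}.

\medskip
\begin{tabular}{l}
Part I\quad Periodicity near a line of slope $1/6$\\
\quad 2\quad Truncated spheres\\
\quad 3\quad A vanishing line\\
\quad 4\quad The periodicity operators\\
Part II\quad Root invariant calculations\\
\quad 5\quad The $v_1$--torsion obstruction\\
\quad 6\quad An upper bound\\
\quad 7\quad Homotopy root invariants of $\bar\alpha_{i/j}$
\end{tabular}

\part{Periodicity near a line of slope $1/6$}

In the Tate cohomology of $A(2)$ there is a relation $v_1^8=x^{16}v_2^8+h_0^8x^{-8}$. The aim of this part is to lift a power of it far enough to be useful in homotopy. Section~\ref{sec:trunc} introduces a tower of rings between $\Ext_{A(2)}$ and the sphere. Section~\ref{sec:van} gives a range in which these rings lose no $v_1$--torsion information. Section~\ref{sec:op} lifts the relation up the tower by repeated squaring. The idea of playing powers of a class against a vanishing line is that of Hopkins and Smith \cite{HS}. For vanishing lines in the synthetic setting see Burklund--Hahn--Senger \cite{BHS} and Burklund \cite{Bu}.

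\begin{conventions}
Everything is $2$--local, and ASS means the mod $2$ Adams spectral sequence. We use $H\FF_2$--synthetic spectra (see Pstr\k{a}gowski \cite{Pst} and \cite{BHS}). The synthetic analogue functor $\nu$ is symmetric monoidal. It preserves filtered colimits, and cofiber sequences which are short exact in mod $2$ homology. We write $\bP_m=\nu P_m$.

Bidegrees $(t,s)$ record stem and filtration. Thus $\nu S^t=\bS^{t,0}$, $\Sigma\bS=\bS^{1,-1}$ and $\tau\in\pi_{0,-1}\bS$. Inverting $\tau$ recovers spectra, and the $\tau$--Bockstein spectral sequence of $\nu X$ is the ASS of $X$. The \emph{depth} of $(t,s)$ is $t-6s$.

Let $\two$, $\tilde\eta$, $\tilde\sigma$ be the lifts of $2$, $\eta$, $\sigma$ to filtration one, so that $2=\tau\two$. Put $K_j=\bS/\two^j$. Then $K_1=\nu(S/2)$, and Adams' vanishing theorem \cite{Ad} reads
\begin{equation}\label{eq:adams}
\pi_{t,s}K_1=0\quad\text{for } t<2s-\varepsilon(s),
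\end{equation}
where $\varepsilon(s)=0,1,2,2$ for $s\equiv0,1,2,3\pmod4$. Hence $\pi_{t,s}K_j=0$ for $t-2s<-2j$.

We use these facts about $\Ext_{A(2)}(\FF_2,\FF_2)$ (see Shimada--Iwai \cite{SI} and Bruner--Rognes \cite{BR}). It lies in depth $\le0$. It contains classes $h_0,w_1,b,g,w_2$ in bidegrees $(0,1)$, $(8,4)$, $(15,3)$, $(20,4)$, $(48,8)$; the class $b$ is called $\beta$ in \cite{BR}. It is free over $\FF_2[w_1,w_2]$ and finite over $\FF_2[h_0,w_1,w_2,g]$, and $b$ divides $g^2$. Restriction to $E(Q_0,Q_1,Q_2)$ takes $h_0,w_1,w_2$ to $v_0,v_1^4,v_2^8$.
\end{conventions}

\section{Truncated spheres}\label{sec:trunc}

For integers $d$ and $e$ put
$$U(d,e)=\{(t,s) : t-6s\ge d,\ t-2s\ge e\}.$$
For such a set $U$, let $\cC_U$ be the class generated under colimits and extensions by the $\bS^{t,s}$ with $(t,s)\in U$. The parameters $d$ and $e$ add under tensor products, and $\bP_m\in\cC_{U(m,m)}$. Suppose that $Y\in\cC_{U(d,e)}$ and that $\pi_{t,s}X=0$ for $t-6s<c$. Induction on cells shows that $\pi_{t,s}(X\otimes Y)=0$ for $t-6s<c+d$. The same holds for $t-2s$ and $e$. We shall use this without comment.

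Call $Z$ \emph{$U$--truncated} if $\pi_{t,s}Z=0$ for $(t,s)\in U$. Since $U+(1,-1)\subset U$, this means that $\Map(Y,Z)$ is contractible for all $Y\in\cC_U$. Now let $d\ge1$ and $e\ge0$. By \cite[1.4.4.11]{HA} there is a unique cofiber sequence
$$I_U\to\bS\to\bS_U$$
with $I_U\in\cC_U$ and with $\bS_U$ being $U$--truncated. The fiber of $\bS\to\bS_U^{\otimes r}$ lies in $\cC_U$, so a map from $\bS$ to a $U$--truncated object extends uniquely over $\bS_U^{\otimes r}$. It follows that $\bS_U$ is a homotopy commutative ring, with a unique ring map to any $U$--truncated ring.

\begin{lem}\label{lem:leibniz}
Let $U=U(d,e)$ and $V=U(d',e')$, where $d\le d'\le2d$ and $e\le e'\le2e$. Let $F$ be the fiber of $\bS_V\to\bS_U$. Then $F$ is an $\bS_U$--module up to homotopy, the boundary $\partial\colon\bS_U\to\Sigma F$ is a derivation, and the product $F\otimes F\to\bS_V$ is null. If also $d'\le d+6$ and $e'\le e+2$, then $\tau$ is null on $F$.
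\end{lem}

\begin{proof}
The object $F\simeq I_U/I_V$ lies in $\cC_U$ and is $V$--truncated. The objects $I_U\otimes I_U$, $I_U\otimes F$ and $F\otimes F$ lie in $\cC_V$, as does $\bS^{0,-1}\otimes F$ under the last hypothesis. This gives every assertion except the Leibniz rule.

Let $I'$ be the fiber of $\bS\to\bS_U\otimes\bS_U$. It is the cofiber of a map $I_U\otimes I_U\to I_U\oplus I_U$. Each side of the Leibniz rule is a map $\bS_U\otimes\bS_U\to\Sigma F$ which factors through $\Sigma I'$. Both of the resulting maps $I'\to F$ restrict to the projection $I_U\to F$ on each summand. They agree because $\Map(I_U\otimes I_U,F)$ is contractible.
\end{proof}

Put $d_2=d_3=1$ and $d_{r+1}=\min(2d_r,d_r+6)$ for $r\ge3$. Then $d_r=6r-28$ for $r\ge6$. Define
$$\TT_r=\bS_{U(d_r,0)}.$$
Since $H^*\tmf=A/\!/A(2)$, the fiber of $\bS\to\nu\tmf/\tau$ has cells $(t,1)$ with $t\ge7$ and $(t,-1)$ with $t\ge0$. It therefore lies in $\cC_{U(1,2)}$. As $\Ext_{A(2)}$ lies in depth $\le0$, we get
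$$\TT_2=\TT_3=\nu\tmf/\tau,\qquad \pi_{*,*}\TT_3=\Ext_{A(2)}(\FF_2,\FF_2).$$

For a homotopy commutative ring $E$ and an even integer $l$, let $E(P_l)$ be the bigraded group of maps $\bS^{t,s}\otimes\bP_l\to E$. The Thom diagonals $P_{l+l'}\to P_l\wedge P_{l'}$ make $\bigoplus_lE(P_l)$ and
$$\widehat E=\operatorname*{colim}_{l\to-\infty}E(P_l)$$
into algebras over $\pi_{*,*}E$. They are commutative in even stems.

\begin{cor}\label{cor:square}
Consider the map induced by $\TT_{r+1}\to\TT_r$ on either of these algebras. Its image contains all multiples of $\tau$ and all squares of classes in even stems. Its kernel has square zero and is killed by $2$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:leibniz}, using $2=\tau\two$ and $\partial(y^2)=2y\,\partial y$.
\end{proof}

\section{A vanishing line}\label{sec:van}

Let $v\colon\bS^{8,4}\otimes K_1\to K_1$ be the Adams map. Over $A(2)$ it is multiplication by $w_1$. Let $M$ be its cofiber, let $L$ be the finite localization which kills all bigraded suspensions of $M$, and let $C$ be the cofiber of $\bS\to L\bS$. The functor $L$ is smashing. By the telescope conjecture at height one (see Mahowald \cite{Mah}), inverting $\tau$ turns $L\bS$ into $L_1S$.

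\begin{lem}\label{lem:acyclic}
Let $Q$ be built from finitely many bigraded suspensions of objects $\nu X$, with each $X$ bounded below and of finite type. If the cohomology of $Q/\tau$ over $E(Q_0,Q_1)$ lies in finitely many filtrations, then $v^{-1}K_1\otimes Q=0$.
\end{lem}

\begin{proof}
A high syzygy of $Q/\tau$ is a bounded below $A$--module with trivial $Q_0$-- and $Q_1$--homology. Such a module has a vanishing line of slope $1/5$ (see Anderson--Davis \cite{AD}). So does the $\tau$--complete object $K_1\otimes Q$, whereas $v$ has slope $1/2$.
\end{proof}

Taking $Q$ to be the dual of $M$ shows that $LK_1=v^{-1}K_1$.

The class $g$ prevents $M$ from having a vanishing line of slope $1/6$. Following Behrens, Hill, Hopkins and Mahowald \cite{BHHM}, we remove its powers with an Adams differential. We need this differential in the sphere itself.

\begin{lem}\label{lem:theta}
There is a class $\theta\in\pi_{135,27}\bS$ with $\tau^2\theta=0$ whose image in $\Ext_{A(2)}$ is $bg^6$.
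\end{lem}

\begin{proof}
The cohomology of $A$ has a class $y$ in bidegree $(68,12)$ which restricts to $w_2g$. It is $G_{21}$ in Tangora \cite{Tan} and $\Delta^2g$ in Isaksen--Wang--Xu \cite{IWX}. Its square is a $d_2$--cycle, so lifts to $\bS/\tau^2$. Let $\theta$ be the Bockstein of a lift. Then $\tau^2\theta=0$, and $\theta$ reduces to a representative of $d_3(y^2)$. In the ASS for $\tmf$ we have $d_3(w_2^2)=bg^4$, and $bg^6$ is non-zero in $E_3$ and is the only non-zero class of $E_2$ in its bidegree \cite{BR}. The result follows by naturality.
\end{proof}

Let $G$ be the cofiber of $\theta$. The unit $\bS\to G$ has a retraction after $\tau$ is inverted, and we fix one.

\begin{prop}\label{prop:van}
If $Y\in\cC_{U(d,e)}$, then $\pi_{*,*}(G\otimes C\otimes Y)$ vanishes in depth less than $d-30$.
\end{prop}

\begin{proof}
Put $X=G\otimes M$. Then $\pi_{*,*}(\TT_3\otimes X)$ is the cohomology of the Koszul complex $\FF_2/(h_0,w_1,bg^6)$ over $A(2)$. Let $Z$ be the cofiber of $w_2$ on this complex, and write $\pi_{*,*}Z$ for its cohomology. The classes $h_0,w_1,w_2,g$ act nilpotently on it, so it is finite dimensional. Hence $Z$ is equivalent to a finite complex of finite free modules.

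Since $A(2)$ is a Poincar\'e algebra with top class in degree $23$, the group $\pi_{t,s}Z$ is dual to $\pi_{-23-t,-s}DZ$. The four cofibers contribute cells in bidegrees $(1,0)$, $(9,3)$, $(136,26)$ and $(49,7)$. Thus $DZ$ is $Z$ shifted by $(-195,-36)$, and $\pi_{t,s}Z$ is dual to $\pi_{172-t,36-s}Z$. The depths of these two bidegrees sum to $-44$.

As $w_1,w_2$ is a regular sequence, $\FF_2/(w_1,w_2)$ has cohomology in depth $\le0$. The cells for $h_0$ and $bg^6$ have depths $1$ and $-20$. So $\pi_{*,*}Z$ lies in depth $\le1$, and by duality in depth $\ge-45$. A class of $\pi_{*,*}(\TT_3\otimes X)$ of depth $<-45$ is therefore infinitely divisible by $w_2$, and hence zero.

Let $I\in\cC_{U(1,2)}$ be the fiber of $\bS\to\TT_3$. Each $\TT_3\otimes X\otimes I^{\otimes r}$ also has no homotopy in depth $<-45$. So a class of $\pi_{t,s}X$ of such depth lifts to $X\otimes I^{\otimes r}$ for every $r$. By \eqref{eq:adams}, $\pi_{t,s}(X\otimes I^{\otimes r})=0$ for large $r$. Thus $\pi_{*,*}X$ lies in depth $\ge-45$.

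The object $C\otimes K_1=K_1/v^\infty$ has an increasing filtration with quotients $\bS^{-8r,-4r}\otimes M$ for $r\ge1$. So $G\otimes C\otimes K_1$ has homotopy in depth $\ge-29$. Finally $\bS[\two^{-1}]$ is $L$--local, so $C\simeq\Sigma^{-1}C\otimes\bS/\two^\infty$. This has an increasing filtration with quotients $\bS^{-1,1-r}\otimes C\otimes K_1$ for $r\ge1$. So $G\otimes C$ has homotopy in depth $\ge-30$, which implies the proposition.
\end{proof}

\section{The periodicity operators}\label{sec:op}

For $BP\langle2\rangle$ we take the commutative ring spectrum $\tmf_1(3)$ (see Lawson--Naumann \cite{LN}). Put $E_a=\nu BP\langle2\rangle/\tau^a$. We have $\pi_{*,*}E_1=\FF_2[v_0,v_1,v_2]$, so $\pi_{*,*}E_a$ lies in depth $\le6(a-1)$. There is therefore a unique ring map $\TT_r\to E_{a_r}$, where $a_r=\lceil d_r/6\rceil$.

\begin{prop}\label{prop:op}
Let $n=\nu_2(i)\ge7$, and put $\TT=\TT_{n-1}$. There are classes
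$$\tilde u\in\pi_{*,*}K_{n+2},\qquad u\in\pi_{*,*}\TT,\qquad z\in\TT(P_{4i}),$$
all of bidegree $(2i,i)$, with the following properties.
\begin{enumerate}
\item The classes $\tilde u$ and $u$ agree in $\TT\otimes K_{n+2}$, and $u$ maps to $w_1^{i/4}$ in $\TT_3$.
\item We have $u\equiv z\pmod{\two^{n+2}}$ in $\widehat\TT$.
\item The restriction $\zeta\in\pi_{6i,i}\TT$ of $z$ to the bottom cell maps to $v_2^i$ in $E_{n-5}$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Proof of (1).} Put $U_r=U(d_r,r+2)$. Say that a class in $\pi_{*,*}\bS_U$ is \emph{spherical mod $\two^j$} if its image in $\bS_U\otimes K_j$ comes from $K_j$. Equivalently, its boundary in $I_U$ is divisible by $\two^j$. For $r\ge2$ we construct classes
$$u_r\in\pi_{2^{r+1},2^r}\bS_{U_r},$$
spherical mod $\two^{r+2}$, such that $u_{r+1}$ lifts $u_r^2$.

Since $\two^4\tilde\sigma=0$, some class in $\pi_{8,4}K_4$ has Bockstein $\tilde\sigma$. Since $(7,1)\in U_2$, its image in $\bS_{U_2}\otimes K_4$ is the reduction of a class $u_2$. Its reduction to $K_1$ has Bockstein $\two^3\tilde\sigma\ne0$, so it is the restriction of $v$ to the bottom cell. Hence $u_2$ maps to $w_1$.

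Suppose that $u_r$ is given. Put $V=U(2d_r,2r+4)$, $F=I_{U_r}/I_V$ and $F'=I_{U_{r+1}}/I_V$. If $j\le r+3$, then $\pi_{t,s}(I_V\otimes K_j)=0$ for $t-2s<-2$. So every class in $\pi_{2s,s}(\bS_V\otimes K_j)$ comes from $K_j$. To show that a class of bidegree $(2s,s)$ in $\bS_{U_r}$ or $\bS_{U_{r+1}}$ is spherical mod $\two^j$, it therefore suffices to divide its boundary in $F$ or $F'$ by $\two^j$.

Write $\partial u_r=\two^{r+2}f$ with $f\in\pi_{*,*}F$. By Lemma~\ref{lem:leibniz},
$$\partial(u_r^2)=2u_r\,\partial u_r=\two^{r+3}\cdot\tau u_rf.$$
The same lemma shows that $\tau$ is null on $F/F'$, so $\tau u_rf$ lifts to a class $f'\in\pi_{*,*}F'$. Now $\bS_{U_{r+1}}$ is the pullback of $\bS_{U_r}\to\Sigma F\leftarrow\Sigma F'$. Hence $u_r^2$ has a lift $u_{r+1}$ with boundary $\two^{r+3}f'$. This completes the induction.

Write $i=2^nq$. By the Leibniz rule and the criterion above, $u_n^q$ is spherical mod $\two^{n+2}$. This gives $\tilde u$, and we let $u$ be the image of $u_n^q$ in $\TT$.

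\textbf{Proof of (2).} We have $\widehat\TT_3=\Ext_{A(2)}(\FF_2,\FF_2[a^{\pm1}])$, where $a$ generates $H^1(P_0)$. Put $x=a^2$. Then $x^4$ defines a unit of $\widehat\TT_3$ in bidegree $(-8,0)$. By Lin--Davis--Mahowald--Adams \cite{LDMA}, $\widehat\TT_3$ is additively a sum of copies of $\Ext_{A(1)}(\FF_2,\FF_2)$, one for each shift of the stem by a multiple of $8$. It therefore has dimension $3$ in bidegree $(16,8)$.

Since $Q_ra=a^{2^{r+1}}$, restriction to $E(Q_0,Q_1,Q_2)$ maps $\widehat\TT_3$ to
$$\FF_2[v_0,v_1,v_2,x^{\pm1}]/(v_0+v_1x+v_2x^3)\cong\FF_2[v_0,v_1,x^{\pm1}].$$
The classes $h_0^8x^{-8}$, $h_0^4w_1x^{-4}$ and $w_1^2$ have linearly independent images, so restriction is injective in bidegree $(16,8)$. The eighth power of the displayed relation now gives
$$w_1^2=w_2x^{16}+h_0^8x^{-8}\quad\text{in }\widehat\TT_3.$$

Regard $u_r$ as a class in $\TT_r$. For $r\ge3$ we construct $z_r\in\TT_r(P_{2^{r+2}})$, with $z_{r+1}$ lifting $z_r^2$, and an equation
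$$u_r=z_r+\two^{r+2}y_r+\epsilon_r\quad\text{in }\widehat\TT_r,$$
where $\epsilon_r$ maps to zero in $\widehat\TT_{r-1}$. Start with $z_3=w_2x^{16}$, $y_3=h_0^3x^{-8}$ and $\epsilon_3=0$. By Corollary~\ref{cor:square} we have $2\epsilon_r=\epsilon_r^2=0$, so
$$u_r^2=z_r^2+\two^{r+3}\bigl(\tau z_ry_r+\two^{r+1}y_r^2\bigr).$$
By the same corollary, $z_r^2$ and the expression in parentheses have lifts $z_{r+1}$ and $y_{r+1}$. This completes the induction. Let $z$ be the image of $z_n^q$ in $\TT(P_{4i})$.

\textbf{Proof of (3).} Let $\zeta_r$ be the restriction of $z_r$ to the bottom cell. We claim that it maps to $v_2^{2^r}$ in $E_{a_{r-1}}$. This holds for $\zeta_3=w_2$. Assume it for $r$. The ASS for $BP\langle2\rangle$ collapses, so in $E_{a_r}$ the difference $\zeta_r-v_2^{2^r}$ is divisible by $\tau^{a_{r-1}}$. Since $a_r\le a_{r-1}+1$ and $\tau$ divides $2$, we get $\zeta_r^2=v_2^{2^{r+1}}$ in $E_{a_r}$. This proves the claim, and $a_{n-1}=n-5$.
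\end{proof}

\part{Root invariant calculations}

As in the odd primary work of Mahowald--Ravenel \cite{MR} and Sadofsky \cite{Sad}, we bound the root invariant from above using $BP$ and from below using Adams filtration. Section~\ref{sec:obs} lifts $\iota_m\alpha$ to the homotopy of $C\otimes\bP_m$, where Proposition~\ref{prop:van} applies. Section~\ref{sec:upper} proves the upper bound for all $i$. There we need complex conjugation on $BP$ in order to see the factors of $\eta$. Section~\ref{sec:proof} combines these results with the operators of Part~I. We keep the letter $C$ for the spectrum $L_1S/S$ obtained by inverting $\tau$.

\section{The $v_1$--torsion obstruction}\label{sec:obs}

Let $c\colon P_m\to P_{m+1}$ collapse the bottom cell. We need synthetic forms of two known maps. For the first see Davis--Mahowald \cite{DM87}. The second comes from the equivariant description of the root invariant (see Bruner--Greenlees \cite{BG}).

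\begin{lem}\label{lem:maps}
\begin{enumerate}
\item For odd $m$ there is a map $\phi\colon\bS^{0,4}\otimes\bP_{m+8}\to\bP_m$ with $\phi c^8=\two^4$. It is an equivalence after tensoring with $v^{-1}K_1$.
\item For all $m$ there is a map $\lambda\colon\bS^{0,1}\otimes\bP_{m+1}\to\bP_m$ with $\lambda c^2=\two c$. It takes $\gamma[m+1]$ to $\tilde\eta\gamma[m]$.
\end{enumerate}
\end{lem}

\begin{proof}
For odd $m$, the object $\bP_m$ is built from the $\bS^{l,0}\otimes K_1$ with $l\ge m$ odd. By \eqref{eq:adams}, $\pi_{t,4}\bP_m=0$ for $t<m+8$. So $\two^4$ vanishes on the bottom eight cells, and $\phi$ exists. The cohomology of $P_m$ over $E(Q_0,Q_1)$ is free over $\FF_2[v_1]$ on classes $e_l$ for odd $l\ge m$, with $v_0e_l=v_1e_{l-2}$. Thus $\phi(e_l)=v_1^4e_{l-8}$, and Lemma~\ref{lem:acyclic} applies to the cofiber of $\phi$.

For (2), $P_m$ is the homotopy orbit spectrum of the sphere of $m$ copies of the sign representation of $C_2$, and $c$ is induced by the Euler class. With a suitable sign, the product of the Euler class and the equivariant Hopf map is $2-[C_2]$. The Euler class kills $[C_2]$. So the Hopf map induces $\lambda'\colon P_{m+1}\to P_m$ with $\lambda'c^2=2c$, and $\lambda'$ is $\eta$ on bottom cells. As $c$ is onto in mod $2$ homology, $\lambda'$ is zero there, and $\nu\lambda'=\tau\lambda$ for some $\lambda$. The stated identities hold after multiplication by $\tau$. This suffices, since $\tau$ is injective on maps $\bS^{0,1}\otimes\nu X\to\nu Y$, its kernel being a quotient of $\Ext^{-1}=0$.
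\end{proof}

Since $\two^2$ is null on $K_1$, part (1) shows that the tower $\{K_1\otimes L\bP_m\}$ is pro-zero. Thus $\two$ is invertible on $\lim_mL\bP_m$, and $\iota$ extends to a map $\bS^{-1,0}[\two^{-1}]\to\lim_mL\bP_m$. Passing to cofibers gives maps
$$o_m\colon\bS^{-1,0}\otimes\bS/\two^\infty\to C\otimes\bP_m,$$
compatible with $c$. If $\hat\alpha\in\pi_{*,*}(\bS/\two^\infty)$ has boundary $\alpha$, then the boundary of $o_m(\hat\alpha)$ in $\bP_m$ is $\pm\iota_m\alpha$.

\begin{prop}\label{prop:lower}
If $\alpha$ is a non-zero element of a positive stem with Adams filtration at least $s$, then $|R(\alpha)|\ge6s-37$.
\end{prop}

\begin{proof}
Lift $\alpha$ to $\pi_{t,s}\bS$. By Adams' vanishing line the lift is $\two$--power torsion, so it is the boundary of some $\hat\alpha$. The class $o_m(\hat\alpha)$ has bidegree $(t,s-1)$. By Proposition~\ref{prop:van}, it vanishes in $G\otimes C\otimes\bP_m$ if $m>t-6s+36$. Inverting $\tau$ and retracting $G$ gives $\iota_m\alpha=0$ for these $m$.
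\end{proof}

Define
$$\xi^j_m=o_m(1/\two^j)\in\pi_{-1,-j}(C\otimes\bP_m).$$
These classes satisfy $\two\xi^{j+1}_m=\xi^j_m$ and $\two^j\xi^j_m=0$. From now on we write $j'=j+k$, so that $j'\equiv0$ or $3\pmod4$. The next lemma is the source of the four cases in Theorem~\ref{thm:main}.

\begin{lem}\label{lem:xi}
There is a class $\gamma\in\pi_{-2j'-1,-j'}C$ with
$$\xi^{j'}_{2j'}=\gamma[2j'],\qquad \xi^j_{2j+k}=\tilde\eta^k\gamma[2j+k].$$
\end{lem}

\begin{proof}
The vanishing \eqref{eq:adams} also holds for $LK_1=v^{-1}K_1$. Since $\varepsilon(-j')\le1$, we get $\pi_{-1,-j'}L\bP_{2j'+1}=0$. So $\xi^{j'}_{2j'+1}=0$, and $\xi^{j'}_{2j'}$ comes from the bottom cell. For any $r$ and $m$ we have $\lambda\xi^{r+1}_{m+1}=\lambda c^2\xi^{r+1}_{m-1}=\xi^r_m$. The second equation follows by applying $\lambda^k$ to the first.
\end{proof}

\section{An upper bound}\label{sec:upper}

In this section $\tau$ is inverted, and $h$ is the $BP$--Hurewicz map. Let $\hat\alpha_{i/j}\in\pi_{2i}(S/2^\infty)$ be the unique lift of $\bar\alpha_{i/j}$.

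\begin{prop}\label{prop:upper}
For all $i$ and $j$, we have $\iota_m\bar\alpha_{i/j}\ne0$ when $m=2j+k-4i$.
\end{prop}

We first describe the relevant $BP$--homology groups. Let $\Lambda$ be the quotient of $BP_*[[x]]$ by $[2](x)/x$, where $|x|=-2$. Then $\pi_*BP^{tC_2}=\Lambda[x^{-1}]$. For odd $l=2r-1$ we have
$$BP_*P_l=\Sigma^{-1}\Lambda[x^{-1}]/x^{1-r}\Lambda,$$
with $h(\iota_l)=1$ and bottom generator $e_l=x^{-r}$. With Hazewinkel's generators,
$$[2](x)=2x-v_1x^2+2v_1^2x^3-(7v_2+8v_1^3)x^4+\cdots.$$
So there are elements $w,\omega\in\Lambda$ with
\begin{equation}\label{eq:w}
2=xw,\qquad v_1\equiv x^2\omega \ \ (\mathrm{mod}\ w),\qquad w\equiv v_1,\ \ \omega\equiv v_2\ \ (\mathrm{mod}\ x).
\end{equation}
In particular, multiplication by $2$ on $BP_*P_{l-2}$ factors through $BP_*P_l$. This factorization is the map $\tilde v_1$ of \cite{Be07}.

We have $BP_*C=\Sigma^{-1}BP_*/(2^\infty,v_1^\infty)$, and $BP_*(C\wedge P_l)=v_1^{-1}BP_*P_l/BP_*P_l$ for odd $l$ (see Ravenel \cite{Rav}). Both lie in odd degrees. Both are $2$--divisible; for the second, note that $x$ is onto and $w$ is invertible on $v_1^{-1}BP_*P_l$. By its construction, $o_l$ acts on $BP$--homology by
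\begin{equation}\label{eq:ho}
f/2^j\longmapsto f\cdot(xw)^{-j}.
\end{equation}
For even $m$, the maps
\begin{equation}\label{eq:inj}
BP_*(C\wedge P_{m-1})\longrightarrow BP_*(C\wedge P_m)\longleftarrow BP_*(C\wedge S^m)
\end{equation}
are injective for reasons of parity. Since $P_{m-1}^m$ is a Moore spectrum, $fe_{m-1}$ and $(f/2)[m]$ have the same image, for any $f\in v_1^{-1}BP_*$.

Let $C_2$ act on $BP$ by complex conjugation (see Hu--Kriz \cite{HK}). Define
$$\Pi_t(X)=\pi_t\bigl(((BP\wedge X)[t,t+2])^{hC_2}\bigr),$$
where the brackets denote the Postnikov section in degrees $t$ through $t+2$. The map $h$ factors naturally through $\Pi_t(X)$, and there are products $\Pi_t(X)\otimes\Pi_{t'}(Y)\to\Pi_{t+t'}(X\wedge Y)$. If $BP_{t+1}X=0$, there is an exact sequence
$$0\to H^2(C_2;BP_{t+2}X)\to\Pi_t(X)\to H^0(C_2;BP_tX)\xrightarrow{d_3}H^3(C_2;BP_{t+2}X).$$
The class $\eta$ is detected by $v_1\in H^1(C_2;BP_2)$, so $\eta^2y$ is the class of $v_1^2h(y)$ in $H^2$.

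\begin{lem}\label{lem:Pi}
Let $t\equiv3\pmod4$ and $m\equiv0\pmod4$. Let $X$ be $C\wedge S^m$, $C\wedge P_m$, or $C\wedge P_l$ with $l$ odd. There is a natural exact sequence
$$0\to\{y\in BP_{t+2}X:2y=0\}\to\Pi_t(X)\to BP_tX\to0.$$
In particular the two maps underlying \eqref{eq:inj} are injective on $\Pi_t$.
\end{lem}

\begin{proof}
The group $BP_*X$ is $2$--divisible and lies in odd degrees. It therefore suffices to show that conjugation acts by $(-1)^r$ in degree $2r-1$. This is clear for $C\wedge S^m$. It holds for $C\wedge P_l$, because conjugation takes $x$ to $-[-1](x)$, which is $-x$ in $\Lambda$. The group $BP_{2r-1}(C\wedge P_m)$ is an extension of $BP_{2r-1}(C\wedge P_{m+1})$ by $BP_{2r-1}(C\wedge S^m)$. Conjugation acts on it by $(-1)^r(1+\delta)$, where $\delta$ maps the quotient to the subgroup. As this is an involution, $2\delta=0$. As the quotient is $2$--divisible, $\delta=0$.
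\end{proof}

\begin{lem}\label{lem:nonzero}
If $j\equiv0$ or $1\pmod4$ and $m=2j+k-4i$, then $o_m(\hat\alpha_{i/j})\ne0$.
\end{lem}

\begin{proof}
Note that $m\equiv0\pmod 4$. We have $h(\hat\alpha_{i/2})=\pm v_1^i/4$ \cite{MRW}. By \eqref{eq:w}, $v_1^i\equiv x^{2i}\omega^i\pmod{w^2}$. So \eqref{eq:ho} gives
\begin{equation}\label{eq:two}
h\bigl(o_{3-4i}(\hat\alpha_{i/2})\bigr)=x^{2i-2}\omega^i/w^2=(v_2^i/v_1^2)\,e_{3-4i}\ne0.
\end{equation}

Suppose that $j\equiv0\pmod4$. Multiplication by $2^{j-2}$ on $BP_*(C\wedge P_{3-4i})$ factors through $BP_*(C\wedge P_{m-1})$. Hence $h(o_{m-1}(\hat\alpha_{i/j}))\ne0$ by \eqref{eq:two}, and we conclude using \eqref{eq:inj}.

Next suppose that $j=1$, so that $m=4-4i$. In $\pi_*L_1S$ there are the Adams element $\mu$ of degree $-7$, and an element $\psi$ of order $4$ in $\pi_{-5}L_1S=\ZZ/8$. They satisfy $2\psi=\eta^2\mu$. Their images in $\pi_*C$ have $h(\mu)=1/(2v_1^3)$ and $h(\psi)=1/(2v_1^2)$. These are the $v_1$--periodic translates of the corresponding facts about $\eta$ and $2\nu$ (see \cite{Rav}).

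The class $v_2^i$ is the square of an invariant class, so it is a $d_3$--cycle and lifts to $\Pi_{6i}(S)$. Put $y=v_2^i\psi\in\Pi_{6i-5}(C)$. Then $2y=v_2^i\eta^2\mu$ is the class of $v_2^i/(2v_1)$, which is non-zero. By \eqref{eq:two}, the elements $o_m(\hat\alpha_{i/2})$ and $y[m]$ have the same image in $BP$--homology. By Lemma~\ref{lem:Pi} their difference is killed by $2$, and
$$o_m(\hat\alpha_{i/1})=2y[m]\ne0\quad\text{in }\Pi_{2i-1}(C\wedge P_m).$$
It follows that $o_{3-4i}(\hat\alpha_{i/1})$ is also non-zero in $\Pi_{2i-1}$.

Finally let $j=4r+1$. Then $\phi^r$ takes $o_{m-1}(\hat\alpha_{i/j})$ to $o_{3-4i}(\hat\alpha_{i/1})$. So $o_{m-1}(\hat\alpha_{i/j})$ is non-zero in $\Pi_{2i-1}$, and by Lemma~\ref{lem:Pi} so is $o_m(\hat\alpha_{i/j})$.
\end{proof}

\begin{lem}\label{lem:onto}
If $i\ge8$, $m\equiv0\pmod4$ and $-m>2i$, then the map $\pi_{2i-1}P_m\to\pi_{2i-1}L_1P_m$ is onto.
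\end{lem}

\begin{proof}
Put $N=-m$ and $e=\nu_2(i)+2$. Let $q$ be $N/2$ if $8\mid N$, and $N/2+1$ otherwise. Then $q>e$. The computation of $R(2^q)$ in \cite[Theorem~2.17]{MR} says that $2^q\iota_m=\delta[m]$, where $\delta$ is the element of order $2$ in the image of $J$ in $\pi_{N-1}(S)$.

We have $ko\wedge P_{m+1}\simeq\Sigma^mko\wedge P_1$. The standard calculation of $ko_*P_1$ gives
$$KO_0P_{m+1}=0,\qquad ko_{-1}P_{m+1}=\ZZ/2^q\subset KO_{-1}P_{m+1}=\ZZ/2^\infty.$$
The class $\iota_{m+1}$ generates $ko_{-1}P_{m+1}$, being non-zero in mod $2$ homology. Now $L_1P_{m+1}$ is the fiber of $\psi^3-1$ on $KO\wedge P_{m+1}$, where $\psi^3$ is the Adams operation (see Bousfield \cite{Bou}). This operation acts by $3^i$ on the Bott translate of $\iota_{m+1}$ in degree $2i-1$, and $\nu_2(3^i-1)=e$. So $\pi_{2i-1}L_1P_{m+1}$ is the subgroup of order $2^e$ in $KO_{2i-1}P_{m+1}$.

Let $\rho$ generate the image of $J$ in $\pi_{2i-1}(S)$, and lift it to $\hat\rho\in\pi_{2i}(S/2^e)$. The equation $2^e\cdot2^{q-e}\iota_m=\delta[m]$ induces a map of cofibers $\Sigma^{-1}S/2^e\to P_{m+1}$. Let $y\in\pi_{2i-1}P_{m+1}$ be its composite with $\hat\rho$. The $e$--invariant of $\rho$ has order $2^e$, so $\hat\rho$ generates $KO_{2i}(S/2^e)$. Hence $y$ has order $2^e$ in $KO$--homology, and it generates $\pi_{2i-1}L_1P_{m+1}$.

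The boundary of $y$ in $\pi_{2i-2}(S^m)$ is $\pm\delta\rho$. Since $N>2i$, the class $\rho$ desuspends to $S^{N-1}$. So $\delta\rho$ lies in the image under $J$ of $\pi_{N+2i-2}(SO)=0$. Therefore $y$ lifts to $P_m$. Modulo this lift, every class in $\pi_{2i-1}L_1P_m$ comes from $\pi_{N+2i-1}L_1S$ on the bottom cell. The image of $J$ maps onto that group.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The case $i=4$ is contained in \cite[Theorem~11.1]{Be07}, so let $i\ge8$. Then $2j+k\le2\nu_2(i)+6<2i$, which gives $-m>2i$. Suppose that $j\equiv0$ or $1\pmod4$. By Lemma~\ref{lem:onto}, the boundary $\pi_{2i-1}(C\wedge P_m)\to\pi_{2i-2}P_m$ is injective, and Lemma~\ref{lem:nonzero} finishes the proof. If $j\equiv2$ or $3\pmod4$, replacing $j$ by $j-1$ lowers $m$ by one. Since $\lambda(\iota_m\alpha)=\iota_{m-1}\cdot2\alpha$, these cases follow from the case $j\equiv1\pmod4$.
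\end{proof}

\section{Homotopy root invariants of $\bar\alpha_{i/j}$}\label{sec:proof}

We use two results of Davis and Mahowald \cite[Theorem~1.1 and Corollary~1.3]{DM89}. For the second see also \cite[Appendix~B]{BHS}.
\begin{itemize}
\item A generator of the image of $J$ in $\pi_{2i-1}(S)$ has Adams filtration $i-\nu_2(i)-1$. Hence $\bar\alpha_{i/j}$ has filtration at least $i-j+1$.
\item For $t>0$, a $K(1)$--locally trivial element of $\pi_t(S)$ is zero if its Adams filtration exceeds $\frac3{10}t+4+\nu_2(t+1)+\nu_2(t+2)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=\nu_2(i)$, $d=d_{n-1}$ and $m=2j+k-4i$. The hypothesis forces $n\ge13$, so $d=6n-34$. It may be rewritten as
\begin{equation}\label{eq:hyp}
4j'-1<d-30.
\end{equation}
Let $\TT,\tilde u,u,z,\zeta$ be as in Proposition~\ref{prop:op}, and let $\gamma$ be as in Lemma~\ref{lem:xi}.

\textbf{The image of $J$.} The reduction of $\tilde u$ to $K_1$ restricts to $w_1^{i/4}$ over $A(2)$. The underlying class in $\pi_{2i}(S/2)$ therefore has $ku$--Hurewicz image $v_1^i$. So the Bockstein of $\tilde u$ gives an element $\rho'\in\pi_{2i-1}(S)$ whose complex $e$--invariant has order $2^{n+2}$. It agrees $K(1)$--locally with a generator $\rho$ of the image of $J$. Both have Adams filtration at least $i-n-1$, which exceeds $\frac3{10}(2i-1)+n+5$. Hence $\rho'=\rho$.

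After multiplying by an odd integer, we may thus assume that $\bar\alpha_{i/j}$ underlies the boundary of
$$\hat\alpha=\tilde u/\two^j\in\pi_{2i,i-j}(\bS/\two^\infty).$$

\textbf{The calculation over $\TT$.} For $f\in\TT(P_l)$, the Thom diagonal $P_{m+l}\to P_l\wedge P_m$ gives a cap product
$$f\cap\xi^j_{m+l}\in\pi_{*,*}(\TT\otimes C\otimes\bP_m).$$
The $\xi^j_m$ are compatible under $c$ and killed by $\two^j$. So this product depends only on the class of $f$ in $\widehat\TT/\two^j$. Parts (1) and (2) of Proposition~\ref{prop:op}, followed by Lemma~\ref{lem:xi}, now give
\begin{equation}\label{eq:key}
o_m(\hat\alpha)=u\,\xi^j_m=z\cap\xi^j_{2j+k}=\tilde\eta^k\zeta\gamma[m]
\quad\text{in }\pi_{*,*}(\TT\otimes C\otimes\bP_m).
\end{equation}

\textbf{Lifting to the sphere.} The fiber of $\bS\to\TT$ lies in $\cC_{U(d,0)}$. By Proposition~\ref{prop:van}, the unit of $\TT$ induces a bijection on $\pi_{*,*}(G\otimes C)$ in depth $<d-30$, and on $\pi_{*,*}(G\otimes C\otimes\bP_m)$ in depth $<m+d-30$.

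The class $\zeta\gamma$ has depth $4j'-1$. By \eqref{eq:hyp}, its image in $\TT\otimes G\otimes C$ lifts to a class $B\in\pi_{*,*}(G\otimes C)$. Equation \eqref{eq:key} lies in depth $m+4j'-1-5k$, so
$$o_m(\hat\alpha)=\tilde\eta^kB[m]\quad\text{in }\pi_{*,*}(G\otimes C\otimes\bP_m).$$
Invert $\tau$ and retract $G$ onto the sphere. Then $B$ gives a class $\bar B\in\pi_{6i-2j'-1}C$. Let $\bar\beta\in\pi_{6i-2j'-2}(S)$ be its boundary. Up to a sign, which we absorb into $\bar\beta$, we obtain
$$\iota_m\bar\alpha_{i/j}=\eta^k\bar\beta[m].$$
This class maps to zero in $P_{m+1}$, and it is non-zero by Proposition~\ref{prop:upper}. Thus $\eta^k\bar\beta\in R(\bar\alpha_{i/j})$.

\textbf{The name of $\bar\beta$.} By \eqref{eq:ho}, $h(\xi^{j'}_{2j'-1})=v_1^{-j'}e_{2j'-1}$. So \eqref{eq:inj} gives $h(\gamma)=1/(2v_1^{j'})$. By Proposition~\ref{prop:op}(3), the classes $B$ and $v_2^i\gamma$ agree in $E_{n-5}\otimes G\otimes C$. The fiber of $\nu BP\langle2\rangle\to E_{n-5}$ has cells of depth at least $6(n-5)\ge d$. By Proposition~\ref{prop:van} and \eqref{eq:hyp}, the two classes already agree in $\nu BP\langle2\rangle\otimes G\otimes C$.

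Thus $h(\bar B)-v_2^i/(2v_1^{j'})$ maps to zero in $BP\langle2\rangle_*/(2^\infty,v_1^\infty)$. This difference is primitive, since $j'\le2^n$. Suppose that it is non-zero. Multiplying by a power of $2$ and then by a power of $v_1$ gives a non-zero primitive killed by $(2,v_1)$. The primitives of $BP_*/(2,v_1)$ form $\FF_2[v_2]$, so this multiple is some $v_2^r/(2v_1)$. Its image is non-zero, a contradiction. Hence $h(\bar B)=v_2^i/(2v_1^{j'})$. By the geometric boundary theorem, $\beta_{i/j'}$ is a permanent cycle which detects $\bar\beta$.

For the last sentence of the theorem, note that $j'\le4$ when $j\le4$, and that $j'\le n+4$ always.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The first inequality is Proposition~\ref{prop:upper}, and it is an equality when Theorem~\ref{thm:main} applies. Otherwise $\nu_2(i)\le39$, so $j\le41$. Proposition~\ref{prop:lower} with $s=i-j+1$ gives $|R(\bar\alpha_{i/j})|\ge6i-6j-31$. The difference in the theorem is then at most $4j+29-k\le191$.
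\end{proof}

\end{document}
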